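\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title{Generic failure of dispersive decay for the 3D RVM system with large finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of the $3D$ relativistic Vlasov--Maxwell system (RVM) without smallness or symmetry. Fix \emph{any} nonzero smooth compactly supported particle distribution. For a Baire generic initial field in $H^\infty$, the energy density of the particles is not $O(t^{-\beta})$ for any $\beta>3/2$, whereas the small data theory gives the rate $t^{-3}$. Moreover, either the momenta or the $H^6$ norm of the field are unbounded. The $t^{-3}$ law also fails generically for every fixed polynomial weight on the field that is compatible with Gauss's law. The proof constructs an arbitrarily weak pulse of vacuum radiation that acts as a lens, with its aberrations corrected to any prescribed order, and aims it at a cold part of the expanding plasma.
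\end{abstract}

\tableofcontents

\section{Introduction}

A collisionless plasma with one species of particles is governed by
\be\label{rvm}
(\textup{RVM})\qquad\left\{\begin{array}{l}
\partial_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\\
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\\
\nabla\cdot E=\rho,\qquad\nabla\cdot B=0.
\end{array}\right.
\ee
Here $x,v\in\R^3$, $f\geq0$, $\jb v=\sqrt{1+|v|^2}$ and $\hat v=v/\jb v$. We write $F=(E,B)$ and
\[
\rho=\int f\,dv,\quad j=\int\hat vf\,dv,\quad h=\int\jb vf\,dv,\quad
P(t)=\sup\{|v|:(x,v)\in\operatorname{supp}f(t)\}.
\]

Wang \cite{WangI,WangII} proved global existence for large cylindrically symmetric data with fields in $H^s$, $s\geq6$, and asked whether the fields decay. Global existence without symmetry, for smooth data with compactly supported $f_0$, was obtained in \cite{OpenAI}. The next question is what large solutions do as $t\to\infty$.

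For fields in $H^s$, free waves already rule out a pointwise decay rate for $F$. The plasma is a different matter. Radiation leaves every bounded region at the speed of light, and the particles repel each other. One may therefore expect the behavior known near vacuum: bounded momenta, bounded Sobolev norms of the field, and
\be\label{law}
\|h(t)\|_{L^\infty}\lesssim\jb t^{-3}.
\ee
We show that this expectation is generically false, whatever the particle distribution is.

Throughout, $f_0\in C_c^\infty(\R^3\times\R^3)$ is fixed, nonnegative and not identically zero. For $\gamma,\sigma\geq0$ set
\[
\|F\|_k:=\big\|\jb x^{\gamma/2+\sigma k}\nabla^kF\big\|_{L^2},\qquad k=0,1,2,\dots
\]
Let $\mathcal A_{\gamma,\sigma}$ be the set of $F_0=(E_0,B_0)$ for which all these seminorms are finite, $\nabla\cdot E_0=\int f_0\,dv$ and $\nabla\cdot B_0=0$. It is a closed affine subspace of a Fr\'echet space, so its residual subsets are dense. The space $\mathcal A_{0,0}$ consists of all admissible fields in $H^\infty$.

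\begin{theorem}\label{main1}
Let $\gamma,\sigma\geq0$ and $\gamma+2\sigma<1$. Define
\[
\beta_{\gamma,\sigma}:=\max\Big\{3\gamma+6\sigma,\ \min\Big\{\frac32+3(\gamma+\sigma),\ \frac{9+3(\gamma+\sigma)}4\Big\}\Big\}<3.
\]
For every $F_0$ in a residual subset of $\mathcal A_{\gamma,\sigma}$, the solution of \eqref{rvm} with data $(f_0,F_0)$ satisfies
\[
\limsup_{t\to\infty}\,t^{\beta}\|h(t)\|_{L^\infty}=\infty\qquad\text{for all }\beta>\beta_{\gamma,\sigma}.
\]
In particular \eqref{law} fails. Without weights, $\beta_{0,0}=3/2$.
\end{theorem}

\begin{theorem}\label{main2}
For every $F_0$ in a residual subset of $\mathcal A_{0,0}$, either $\sup_tP(t)=\infty$, or
\[
\limsup_{t\to\infty}\,t^{-\theta}\|F(t)\|_{H^6}=\infty\qquad\text{for all }\theta<1/4.
\]
\end{theorem}

Near a solution that obeys \eqref{law} we can say more. Let $F_C=(\nabla\Delta^{-1}\int f_0\,dv,\,0)$ be the Coulomb field of $f_0$. Let $\mathcal D$ be the set of $F_0\in\mathcal A_{0,0}$ for which $F_0-F_C$ has compact support.

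\begin{theorem}\label{main3}
Suppose that the solution with field datum $F_0\in\mathcal D$ satisfies \eqref{law}. Let $U$ be a neighborhood of $F_0$ in $\mathcal A_{0,0}$ and let $\beta>0$. Then neither
\[
P(t)+\|F(t)\|_{L^\infty}+t^\beta\|\rho(t)\|_{L^\infty}\qquad\text{nor}\qquad P(t)+\|F(t)\|_{H^3}
\]
is bounded uniformly over $t\geq0$ and over the data in $U$.
\end{theorem}

\begin{remark}
By Gauss's law, $\int_{|x|=r}|E_0|^2\gtrsim r^{-2}$ for large $r$. Hence $\mathcal A_{\gamma,\sigma}$ is empty if $\gamma\geq1$. For $\sigma=0$, Theorem \ref{main1} therefore covers every weight for which the constraints can be solved.
\end{remark}

\begin{remark}
The theorems also apply when $f_0$ is arbitrarily small. The stability theorem of \cite{WeiYang} assumes that each derivative of $F_0$ gains a full power of $|x|$. Theorem \ref{main1} shows that such a gain cannot be replaced by smallness in $H^s$ with a fixed weight, however large $s$ is.
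\end{remark}

\subsection{Conservation laws}

The distribution function is constant along the volume preserving flow
\be\label{char}
\dot X=\hat V,\qquad\dot V=E(t,X)+\hat V\times B(t,X).
\ee
Set $e=\frac12|F|^2+h$, $\Pi=E\times B+\int vf\,dv$ and
\[
\Sigma=\tfrac12|F|^2I-E\otimes E-B\otimes B+\int v\otimes\hat v\,f\,dv.
\]
Then
\be\label{cons}
\partial_t\rho+\nabla\cdot j=0,\quad\partial_te+\nabla\cdot\Pi=0,\quad\partial_t\Pi+\nabla\cdot\Sigma=0,\quad e-\operatorname{tr}\Sigma=\int\frac f{\jb v}\,dv.
\ee
In particular, the mass $\int\rho\,dx$ and the energy $\int e\,dx$ are conserved.

\subsection{Previous results}

We use the following existence theorem, whose data class contains every $\mathcal A_{\gamma,\sigma}$.

\begin{theorem}[{\cite[Theorem 1.1]{OpenAI}}]
Let $0\leq f_0\in C_c^\infty$. Let $F_0\in L^2$ be bounded together with all its derivatives and satisfy the two divergence constraints. Then \eqref{rvm} has a unique global classical solution. It is smooth, and $f$ has compact support on every bounded time interval.
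\end{theorem}

The $t^{-3}$ law for small data goes back to Glassey--Strauss \cite{GS87}, and Rein \cite{Rein} proved that suitably decaying solutions are stable. Support assumptions were removed by Bigorgne \cite{Big20} and Wang \cite{Wang22}. Wei--Yang \cite{WeiYang} allow large fields with $|\nabla^kF_0|\lesssim\jb x^{-2-k}$, $k\leq2$, provided $f_0$ is small. Their solutions give examples for Theorem \ref{main3}. Modified scattering for small $f_0$ is proved in \cite{Big25,PBA,Breton}.

For the repulsive Vlasov--Poisson system with large data, Illner--Rein \cite{IR} and Perthame \cite{Perthame} derived decay from a pseudoconformal identity, and Z.~Wang \cite{ZWang} recently bounded the velocities uniformly in time. Lemma \ref{expand} below is a relativistic version of the Illner--Rein--Perthame estimate.

Ben-Artzi--Calogero--Pankavich \cite{BCP} constructed spherically symmetric solutions of RVM that concentrate at one finite time, by preparing the particles. Here the particles are given, and the concentration recurs along a sequence of times tending to infinity.

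Three further ideas are borrowed. Steering particles by fields is the basis of the control theory of Glass--Han-Kwan \cite{GHK}. The averaged, or ponderomotive, potential of an oscillating field is classical in physics; see Gaponov--Miller \cite{GM}. The passage from long time instability to unbounded orbits by Baire's theorem appears in Hani \cite{Hani} and G\'erard--Grellier \cite{GG}.

\subsection{Notation}

A \emph{vacuum field} is a smooth solution of Maxwell's equations with $\rho=0$ and $j=0$. A \emph{particle} is a solution of \eqref{char} starting in the support of $f_0$, and sets of particles are measured by their mass. Constants implicit in $\lesssim$ may depend on $f_0$, on a fixed datum $F_0\in\mathcal D$, and on parameters that have been fixed. They never depend on the large time $T$ or on $\ep,\Lambda,\delta,d$.

\subsection{An outline of the proof}

The data obeying a given decay bound form a closed set. If this set has interior, it contains a neighborhood of some $F_0\in\mathcal D$. We reach a contradiction in three steps, described here for $\gamma=\sigma=0$.

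\medskip\noindent\textbf{Step 1.} At a late time $T$, the solution with datum $F_0$ has a \emph{cold cell}. This is a group of particles of diameter $\delta$ and mass $\gtrsim\delta^3T^{-3}$ whose momenta agree up to about $T^{-1/2}$.

\medskip\noindent\textbf{Step 2.} We add to $F_0$ a pulse of energy $O(\ep)$ at distance $T$, which converges on the cell just after time $T$. By causality it does not disturb the cell before then. Its ponderomotive potential is nearly harmonic, so it brings particles at rest to a common point. We tune finitely many amplitudes to make the focusing exact to order $n$.

\medskip\noindent\textbf{Step 3.} The perturbed solution still obeys the assumed bound, and this controls the field generated by the plasma. No stability theory for large solutions is needed. The cell is compressed to diameter about $\delta^n+T^{-1/2}$. Since $n$ is arbitrary, its density is almost $T^{-3}T^{3/2}$.

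\subsection{Limitations and open problems}

\begin{enumerate}
\item[(i)] Our mechanism uses radiation arriving from arbitrarily far away. We do not decide whether \eqref{law} holds for all smooth large data with $F_0\in\mathcal D$.
\item[(ii)] The proof focuses only a small mass. It does not exclude scattering of $f$ in $L^1$.
\item[(iii)] We prove no matching upper bounds. By Theorem \ref{main3} and Baire's theorem, a positive answer in (i) would imply that, for a residual set of data in $\mathcal A_{0,0}$, bounded momenta and fields exclude every algebraic decay rate for $\rho$.
\item[(iv)] The pulses are not cylindrically symmetric, so we make no claim within that symmetry class.
\end{enumerate}

\subsection{Table of notation and plan of the paper}

\begin{center}
\begin{tabular}{|c|l|}
\hline
$\mathcal A_{\gamma,\sigma}$, $\mathcal D$ & admissible fields; those that are Coulomb near infinity\\ \hline
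$(T,x_*,v_*)$ & time, position and momentum of the cold cell\\ \hline
$\ep$, $\Lambda$, $\ell=\Lambda/\ep$ & strength, wavelength and duration of the lens\\ \hline
$n$ & order to which the lens is corrected\\ \hline
$\delta$, $d$ & size of the cell and of the focusing error, in units of $\Lambda$\\ \hline
\end{tabular}
\end{center}

Section \ref{sec2} collects the Cauchy theory and the field estimates. Section \ref{sec3} finds the cold cell, and Section \ref{sec4} constructs the lens. The theorems are proved in Section \ref{sec5}.

\section{Cauchy theory and estimates of the field}\label{sec2}

\begin{lemma}\label{cauchy}
Let $\gamma+2\sigma<1$.
\begin{enumerate}
\item[(i)] For fixed $t$, the quantities $\|h(t)\|_{L^\infty}$, $\|\rho(t)\|_{L^\infty}$, $\|F(t)\|_{L^\infty}$, $\|F(t)\|_{H^k}$ and $P(t)$ are finite and lower semicontinuous on $\mathcal A_{\gamma,\sigma}$.
\item[(ii)] If two field data agree on $\{|x-x_0|<r\}$, the solutions agree on $\{t+|x-x_0|<r\}$.
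\item[(iii)] $\mathcal D$ is a dense subset of $\mathcal A_{\gamma,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sources $\rho,j$ are smooth and compactly supported on bounded time intervals, so $F\in C([0,\infty);H^k)$ for all $k$. Let $(f,F)$ and $(f',F')$ be two solutions, with Lorentz forces $K$ and $K'$. Then $F'-F$ solves Maxwell's equations with current $j'-j$, and
\[
(\partial_t+\hat v\cdot\nabla_x+K'\cdot\nabla_v)(f'-f)=-(K'-K)\cdot\nabla_vf.
\]
The $L^2$ energy estimate on the balls $\{|x-x_0|<r-t\}$ gives (ii), since the boundary fluxes have the favorable sign.

For (i), fix $(f,F)$ and a bounded time interval, and let $Y=\|F'-F\|_{H^3}^2+\|f'-f\|_{H^3}^2$. As long as $Y\leq1$, the field $F'$ is bounded, so $f'$ is supported in a fixed compact set. Using $H^1_x\subset L^4_x$ and $H^2_x\subset L_x^\infty$ in the commutator terms, we get $\dot Y\leq CY$. Thus convergence of the field data in $H^3$ implies convergence of $(f,F)(t)$ in $H^3$, with a common compact support for $f$. This gives (i).

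For (iii), $F_C\in\mathcal A_{\gamma,\sigma}$ because $|\nabla^kF_C|\lesssim\jb x^{-2-k}$. Let $W$ be the electric or magnetic part of $F_0-F_C$; it is divergence free. Let $\psi_r=\psi(\cdot/r)$, where $\psi$ is smooth, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. The function $\nabla\psi_r\cdot W$ has mean zero. Bogovskii's operator \cite[Section III.3]{Galdi}, rescaled to $A_r=\{r/2<|x|<3r\}$, gives $W_r\in C_c^\infty(A_r)$ with
\[
\nabla\cdot W_r=\nabla\psi_r\cdot W,\qquad r^k\|\nabla^kW_r\|_{L^2}\leq C_k\sum_{i\leq k}r^i\|\nabla^iW\|_{L^2(A_r)}.
\]
Since $\sigma\leq1$, the divergence free fields $\psi_rW-W_r$ converge to $W$ in every seminorm.
\end{proof}

\begin{lemma}\label{field}
Fix $F_0\in\mathcal D$ and $\kappa<1$. Let $G$ be a vacuum field with $G(0)$ compactly supported and $\|G(0)\|_{L^2}\leq1$. Let $(f,F)$ be the solution with field datum $F_0+G(0)$. The following bounds hold uniformly in $G$.
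\begin{enumerate}
\item[(i)] If $t$ is large and $|x|\leq\kappa t$, then
\be\label{GS}
|F-G|(t,x)\lesssim t^{-2}+\int_{|y-x|\leq t}\Big(\frac h{|y-x|^2}+\frac{|F|\,h}{|y-x|}\Big)(t-|y-x|,y)\,dy.
\ee
\item[(ii)] Suppose that $\|h(t)\|_{L^\infty}\leq N\jb t^{-\beta}$ for all $t$, where $0<\beta\leq3$. Let $T$ be large, $\ell\geq1$, and let $I\subset[T/2,2T]$ be an interval of length $\lesssim\ell$. For every $C^1$ curve with $|x(t)|\leq\kappa t$ and $|\dot x|\leq\kappa$ on $I$,
\be\label{impulse}
\int_I|F-G|(t,x(t))\,dt\lesssim\ell\,T^{1-\beta}.
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=(y-x)/|y-x|$. The Glassey--Strauss representation \cite[Theorem 3]{GS86} reads
\[
\begin{split}
E(t,x)=E_{\rm dat}&-\frac1{4\pi}\iint_{|y-x|\leq t}\frac{\omega+\hat v}{\jb v^2(1+\hat v\cdot\omega)^2}\,f\,\frac{dv\,dy}{|y-x|^2}\\
&-\frac1{4\pi}\iint_{|y-x|\leq t}f\,(E+\hat v\times B)\cdot\nabla_v\Big[\frac{\omega+\hat v}{1+\hat v\cdot\omega}\Big]\frac{dv\,dy}{|y-x|},
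\end{split}
\]
with $f,E,B$ evaluated at $(t-|y-x|,y)$. For $B$, the numerator $\omega+\hat v$ is replaced by $\omega\times\hat v$, up to sign. We have
\[
|\omega\times\hat v|+|\omega+\hat v|+|\omega-(\hat v\cdot\omega)\hat v|\lesssim(1+\hat v\cdot\omega)^{1/2},\qquad1+\hat v\cdot\omega\geq\tfrac12\jb v^{-2}.
\]
Hence all four kernels are $O(\jb v)$.

The data term is the sum of Kirchhoff's formula, which is linear in the initial field, and an integral of $f_0$ over the sphere $|y-x|=t$. On this sphere $|y|\geq(1-\kappa)t$, so $f_0=0$ and $F_0=F_C$ for large $t$. The data term is therefore $G+O(t^{-2})$. This proves (i).

On the support of $h(s,\cdot)$ we have $|y|\leq s+O(1)$. So the retarded time $s=t-|y-x|$ in \eqref{GS} satisfies $s\geq(1-\kappa)t/4$, and $h\lesssim T^{-\beta}$ there. The first two terms of \eqref{GS} are thus $O(T^{1-\beta})$. For the last term we integrate along the curve, in the manner of Pallard \cite{Pallard}. For fixed $y$, the map $t\mapsto t-|y-x(t)|$ has derivative at least $1-\kappa$. By Cauchy--Schwarz and conservation of energy, the contribution is at most a constant times
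\[
T^{-\beta}\Big(\int_0^{2T}\|F(s)\|_{L^2}^2\,ds\Big)^{1/2}\Big(\int_I\int_{|y-x(t)|\leq t}\frac{dy\,dt}{|y-x(t)|^2}\Big)^{1/2}\lesssim\ell^{1/2}T^{1-\beta}.\qedhere
\]
\end{proof}

\section{A cold cell in an arbitrary large solution}\label{sec3}

In this section $(f,F)$ is the solution with a fixed field datum $F_0\in\mathcal D$. We set $\phi(t,x)=\int|x-y|^{-1}\rho(t,y)\,dy$.

\begin{lemma}\label{expand}
For fixed $\kappa<1$ and $t\geq2$,
\[
\iint\Big|\hat v-\frac xt\Big|^2f\,dv\,dx+\int_{|x|\leq\kappa t}\big(|F|^2+\rho\phi\big)\,dx\lesssim\frac{\log t}t.
\]
\end{lemma}

\begin{proof}
Choose $R\geq1$ such that $f_0=0$ and $F_0=F_C$ for $|x|\geq R$. Then $f=0$ and $F=F_C$ for $|x|\geq R+t$. Put $\tau=t+2R$, $w=\sqrt{\tau^2-|x|^2}$ and
\[
\mathcal M(t)=\int_{|x|\leq\tau}(\tau e-x\cdot\Pi-w\rho)\,dx.
\]
By \eqref{cons},
\be\label{scaling}
\partial_t(\tau e-x\cdot\Pi-w\rho)+\nabla\cdot(\tau\Pi-\Sigma x-wj)=-\int\frac{\tau\jb v-x\cdot v-w}{w\jb v}\,f\,dv.
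\ee
With $u=x/\tau$, the arithmetic-geometric mean inequality gives
\[
\tau\jb v-x\cdot v-w=\tau\jb v\Big(1-u\cdot\hat v-\sqrt{1-|u|^2}\sqrt{1-|\hat v|^2}\Big)\geq\frac\tau2|\hat v-u|^2.
\]
So the right side of \eqref{scaling} is nonpositive. On $|x|=\tau$ there are no particles and $|F|\lesssim\tau^{-2}$. Hence $\dot{\mathcal M}\leq C/\tau$ and $\mathcal M(t)\lesssim\log t$. The field part of the integrand of $\mathcal M$ is at least $\frac12(\tau-|x|)|F|^2$. This bounds the first two terms in the lemma, for every $\kappa<1$.

Let $\kappa<\kappa'<\kappa''<1$. Take a cutoff $0\leq\psi\leq1$ equal to $1$ on $|x|\leq\kappa't$, supported in $|x|\leq\kappa''t$, with $\|\nabla\psi\|_{L^3}\lesssim1$. Since $\psi\rho=\nabla\cdot(\psi E)-\nabla\psi\cdot E$ and $L^{6/5}\subset\dot H^{-1}$,
\[
\int_{|x|\leq\kappa t}\rho\phi\,dx\lesssim\|\psi\rho\|_{\dot H^{-1}}^2+t^{-1}\lesssim\int_{|x|\leq\kappa''t}|E|^2\,dx+t^{-1}.\qedhere
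\]
\end{proof}

\begin{definition}
Let $0<\alpha\leq1$. The solution is \emph{$\alpha$-cold} if there are $P_0,C_0,m_0>0$ such that, for all large $T$, the set
\[
\mathcal C_T=\{(x,v):|v|\leq P_0,\ |\hat v-x/T|\leq C_0T^{-\alpha}\log T\}
\]
has mass at least $m_0$ at time $T$.
\end{definition}

\begin{lemma}\label{cold}
The solution is always $\frac12$-cold. If $\|h(t)\|_{L^\infty}\lesssim\jb t^{-\beta}$ with $2<\beta\leq3$, it is $(\beta-2)$-cold.
\end{lemma}

\begin{proof}
By conservation of energy, there is $P_0$ such that half of the mass has $|v|\leq P_0$ at each time. The first claim then follows from Lemma \ref{expand} and Chebyshev's inequality.

For the second, let $\kappa$ be the speed at momentum $P_0+1$. Fix a large $T_0$ and take a particle in the set $\mathcal C_{T_0}$ just obtained. Then $|X(T_0)|\leq\kappa T_0$. As long as $|V|\leq P_0+1$ we have $|X(t)|\leq\kappa t$. By \eqref{impulse} with $G=0$, the integral of $|\dot V|$ over the corresponding part of $[t,2t]$ is $O(t^{2-\beta})$. These bounds sum to $O(T_0^{2-\beta})$ over dyadic intervals, so $|V|\leq P_0+1$ for all $t\geq T_0$. Finally $\frac d{dt}(X-t\hat V)=-t\frac d{dt}\hat V$, which gives $|X-t\hat V|\lesssim t^{3-\beta}\log t$.
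\end{proof}

\begin{lemma}\label{cell}
Suppose that the solution is $\alpha$-cold. There is $\kappa_0<1$ with the following property. If $T$ is large and $0<r\leq r'\leq T$, there is a point $(x_*,v_*)$ with
\[
|x_*|\leq\kappa_0T,\qquad|v_*|\leq P_0,\qquad\phi(T,x_*)\lesssim T^{-1}\log T,
\]
such that the set $\{|x-x_*|\leq r,\ |v-v_*|\leq C(T^{-\alpha}\log T+r/T)\}$ has at time $T$ mass
\be\label{mass}
m\gtrsim\Big(\frac r{r'}\Big)^3\mu,\qquad\text{where}\quad\mu:=\Big(\frac{r'}T\Big)^3+\int_{|x-x_*|\leq r'}\rho(T,x)\,dx.
\ee
\end{lemma}

\begin{proof}
For large $T$ we have $|x|\leq\kappa_0T$ on $\mathcal C_T$, for some $\kappa_0<1$. By Lemma \ref{expand}, the subset $\mathcal C'_T$ on which $\phi\leq CT^{-1}\log T$ has mass at least $m_0/2$ if $C$ is large.

Cover $\{|x|\leq T\}$ by $O((T/r)^3)$ disjoint cubes $Q$ of side $r/2$. Let $\mu_Q$ be $(r'/T)^3$ plus the mass within distance $r'$ of $Q$. Then $\sum_Q\mu_Q\lesssim(r'/r)^3$. So for some $Q$, the part of $\mathcal C_T'$ above $Q$ has mass $\gtrsim(r/r')^3\mu_Q$. Take any point $(x_*,v_*)$ of this part, and use that $|v-v_*|\lesssim|\hat v-\hat v_*|$ for bounded momenta.
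\end{proof}

\section{A lens made of vacuum radiation}\label{sec4}

\begin{proposition}\label{lens}
Fix an integer $n\geq2$. There are constants $C,c,s_*,\ep_0>0$ and, for each $0<\ep\leq\ep_0$, a vacuum field $G^\ep$ and a point $x^\ep=O(\ep)$ with the following properties.
\begin{enumerate}
\item[(i)] On the support of $G^\ep$, one of the numbers $t\pm|x|$ lies in $[1/\ep,C/\ep]$. Moreover $|\nabla_{t,x}^kG^\ep|\leq C_k\ep/\jb x$ for all $k$.
\item[(ii)] Let $\delta,d\in(0,c]$. Let $\Gamma$ be a continuous field such that $\int|\Gamma(t,y(t))|\,dt\leq\ep d$ for every $C^1$ curve, defined on a subinterval of $[-1,s_*/\ep]$, with $|y|\leq1$ and $|\dot y|\leq\frac12$. Let $(X,V)$ solve \eqref{char} for the field $G^\ep+\Gamma$. If
\[
|X(t_0)-x^\ep|\leq\delta,\qquad|V(t_0)|\leq\ep d
\]
for some $t_0\in[-1,1]$, then $|X(s_*/\ep)|\leq C(\delta^n+d)$.
\end{enumerate}
\end{proposition}

Averaging alone would leave an error $O(\ep)$ in (ii), which is far too large for our purpose. The tuning in Step 4 removes it.

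\begin{proof}
Let $\mathcal P$ be the space of real polynomials on $\R^3$ of degree at most $n$ that vanish at $0$. For a smooth function $g$, let $Jg\in\mathcal P$ be the Taylor polynomial of $g-g(0)$ at $0$.

\medskip\noindent\textbf{Step 1.}\quad Standing waves with prescribed intensity.

\medskip
Consider the polynomials $J\cos^2(k\cdot x+\varphi)=\frac12J\cos(2k\cdot x+2\varphi)$. They span $\mathcal P$, because a differential operator that annihilates all $e^{2ik\cdot x}$ at $0$ has zero symbol. The family is closed under change of sign. Choose a basis from it, together with the negatives of its elements. The convex hull of this finite set has $0$ in its interior, and this persists under small changes of the vectors $k$.

We thus obtain finitely many pairs $(k_j,\varphi_j)$, with \emph{distinct} frequencies $\lambda_j=|k_j|>0$, such that every element of $\mathcal P$ is a nonnegative combination of the $Q_j=J\cos^2(k_j\cdot x+\varphi_j)$. Applying this to $-\sum Q_j$ gives a linear relation among the $Q_j$ with strictly positive coefficients. Adding it, we see that every element of $\mathcal P$ is a strictly positive combination. Hence there are affine functions $q_j$ on $\mathcal P$, positive near $0$, with
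\[
\frac14\sum_jq_j(Q)\,Q_j=\frac{|x|^2}2+Q.
\]

Next we replace the plane waves by localized waves with the same Taylor expansion. Let $\mathcal K(\omega,\omega')$ be the reproducing kernel in $L^2(\mathbb S^2)$ of the polynomials of degree at most $n+1$. For orthogonal unit vectors $\omega_0$ and $\mathbf e$, the polynomial
\[
Z(\omega)=\mathcal K(\omega,\omega_0)\,\omega\times(\mathbf e\times\omega_0)
\]
satisfies $\omega\cdot Z=0$ and $\int_{\mathbb S^2}Z(\omega)(\omega\cdot x)^k\,d\omega=\mathbf e\,(\omega_0\cdot x)^k$ for $k\leq n$. Take a unit vector $\mathbf e_j\perp k_j$, and combine the two choices $\omega_0=\pm k_j/\lambda_j$ with coefficients $\frac12e^{\pm i\varphi_j}$. This gives $\mathbb C^3$-valued polynomials $Z_j$ of degree less than $L:=n+3$, with $\omega\cdot Z_j=0$ and
\[
u_j(x):=\int_{\mathbb S^2}e^{i\lambda_j\omega\cdot x}Z_j(\omega)\,d\omega=\mathbf e_j\cos(k_j\cdot x+\varphi_j)+O(|x|^{n+1}).
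\]
Consequently,
\be\label{U}
U_Q:=\frac14\sum_jq_j(Q)|u_j|^2\qquad\text{satisfies}\qquad JU_Q=\frac{|x|^2}2+Q.
\ee

\medskip\noindent\textbf{Step 2.}\quad The field, and the proof of (i).

\medskip
Fix a real $\chi\in C_c^\infty((1,\infty))$ with $\chi=1$ on $[2,6]$. For $Q$ near $0$ define
\[
g_j(t)=(i\lambda_j)^{-L}\partial_t^L\big[\chi(\ep t)e^{i\lambda_jt}\big],\qquad
A(t,x)=\ep\operatorname{Re}\sum_j\sqrt{q_j(Q)}\int_{\mathbb S^2}g_j(t+\omega\cdot x)Z_j(\omega)\,d\omega.
\]
Then $\Box A=0$ and $\nabla\cdot A=0$, so $G^\ep=(-\partial_tA,\nabla\times A)$ is a vacuum field. The polynomial $Q$ will be chosen in Step 4.

For $x\neq0$, integrating first over the circles $\omega\cdot x/|x|=\xi$ turns each spherical integral into $\int_{-1}^1g_j(t+|x|\xi)z(\xi)\,d\xi$. Here $z$ is a polynomial of degree less than $L$ with bounded coefficients. After $L$ integrations by parts only boundary terms remain. They are bounded multiples of
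\[
|x|^{-k}\,\partial_t^{L-k}\big[\chi(\ep t)e^{i\lambda_jt}\big]\Big|_{t\pm|x|},\qquad1\leq k\leq L.
\]
This gives the support property and the bound $|A|\lesssim\ep/\jb x$; for $|x|\leq1$ the bound is immediate. Each derivative of $A$ puts one more derivative on $g_j$ and raises the degree of $Z_j$ by at most one. So the same argument applies to all derivatives, and (i) follows.

\medskip\noindent\textbf{Step 3.}\quad Averaging.

\medskip
Put $s=\ep t$, $a=A/\ep$ and $p=(V+A(t,X))/\ep$. In these variables, \eqref{char} for the field $G^\ep$ is the Hamiltonian system with Hamiltonian
\[
\mathcal H=\ep^{-2}\Big(\sqrt{1+\ep^2|p-a|^2}-1\Big)=\tfrac12\big|p-a_0(s,s/\ep,x)\big|^2+O(\ep),
\]
where
\[
a_0(s,\vartheta,x)=\chi(s)\operatorname{Re}\sum_j\sqrt{q_j(Q)}\,e^{i\lambda_j\vartheta}u_j(x).
\]
In this step and the next, $O(\ep)$ bounds hold on compact sets, together with any fixed number of derivatives in $(x,p,Q)$.

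Since the $\lambda_j$ are positive and distinct, the mean of $\frac12|p-a_0|^2$ in $\vartheta$ is $\frac12|p|^2+\chi(s)^2U_Q(x)$. Let $\overline W$ be the Hamiltonian vector field of this mean. For $z=(x,p)$ the equation has the form
\[
\frac{dz}{ds}=\overline W(s,z)+(\partial_\vartheta\Psi)(s,s/\ep,z)+O(\ep),
\]
where $\Psi$ is a finite trigonometric sum in $\vartheta$ with smooth coefficients. The variable $\tilde z=z-\ep\Psi(s,s/\ep,z)$ solves $d\tilde z/ds=\overline W(s,\tilde z)+O(\ep)$. By Gronwall's inequality, on bounded intervals of $s$ the flow of $\mathcal H$ differs by $O(\ep)$ from the flow of
\be\label{avg}
x'=p,\qquad p'=-\chi(s)^2\nabla U_Q(x).
\ee
We refer to \eqref{avg} as the case $\ep=0$.

\medskip\noindent\textbf{Step 4.}\quad Removing the aberrations.

\medskip
Let $\zeta''=-\chi^2\zeta$, $\zeta(0)=1$, $\zeta'(0)=0$. Since $\chi=1$ on an interval longer than $\pi$, the function $\zeta$ has a first positive zero $s_*$, and $\zeta'(s_*)<0$. For $\ep=0$ and $Q=0$, by \eqref{U}, the solution starting from $(x_0,0)$ at $s=0$ is
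\be\label{linear}
x(s)=\zeta(s)x_0+O(|x_0|^n),\qquad p(s)=\zeta'(s)x_0+O(|x_0|^n).
\ee
Hence, for all small $\ep\geq0$ and $Q$, the map $x_0\mapsto p(s_*)$ is invertible near $0$, with inverse defined on a fixed ball. The image of $\{p=0\}$ under a Hamiltonian flow is Lagrangian. So on this ball
\[
x(s_*)=\nabla S_{\ep,Q}\big(p(s_*)\big)
\]
for a smooth function $S_{\ep,Q}$. By Step 3, $\nabla S_{\ep,Q}=\nabla S_{0,Q}+O(\ep)$. By \eqref{linear}, $JS_{0,0}=0$.

We claim that the map $Q\mapsto JS_{0,Q}$ from $\mathcal P$ to $\mathcal P$ has invertible derivative at $0$. Up to a constant,
\[
S_{0,Q}(p)=p\cdot x(s_*)-\int_0^{s_*}\Big(\tfrac12|x'|^2-\chi^2U_Q(x)\Big)ds,
\]
evaluated on the solution of \eqref{avg} with $x'(0)=0$ and $x'(s_*)=p$. This expression is stationary with respect to the path. Its derivative at $0$ in the direction $Q$ is therefore $\int_0^{s_*}\chi^2\,(U_Q-U_0)(x(s))\,ds$. Here $J(U_Q-U_0)=Q$ and $x(s)=\zeta(s)p/\zeta'(s_*)+O(|p|^2)$. If $Q$ is homogeneous of degree $k$, the derivative equals, up to a constant,
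\[
\Big(\int_0^{s_*}\chi(s)^2\Big(\frac{\zeta(s)}{\zeta'(s_*)}\Big)^kds\Big)\,Q(p)+O(|p|^{k+1}).
\]
The coefficient is nonzero because $\zeta>0$ on $[0,s_*)$. The derivative is thus triangular with nonzero diagonal, which proves the claim.

The map $Q\mapsto JS_{\ep,Q}$ is $O(\ep)$-close to this one in $C^1$. By the inverse function theorem there is $Q^\ep=O(\ep)$ with $JS_{\ep,Q^\ep}=0$. We fix $Q=Q^\ep$. Then $|\nabla S_{\ep,Q}(p)|\lesssim|p|^n$, uniformly in $\ep$. Let $x^\ep=O(\ep)$ be the initial point for which $p(s_*)=0$. For the trajectory starting at rest at $x_0$ we obtain
\be\label{focus}
|x(s_*)|\lesssim|x_0-x^\ep|^n.
\ee

\medskip\noindent\textbf{Step 5.}\quad The proof of (ii).

\medskip
Compare $(X,V)$ with the trajectory in the field $G^\ep$ that starts at rest at $X(t_0)$. Since $A=0$ for $|t|,|x|\leq1$, this trajectory is at rest for $|t|\leq1$, so \eqref{focus} applies to it. By Step 3 and \eqref{linear}, it satisfies $|x|+|p|\lesssim\delta+\ep$ up to $s=s_*$.

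The field $\Gamma$ adds to $dp/ds$ a term of size $O(\ep^{-2}|\Gamma|)$. As long as $|X|\leq1$ and $|p|\leq1$, the speed is $O(\ep)$, so the integral of this term in $s$ is $O(d)$. The Hamiltonian vector field of $\mathcal H$ is Lipschitz in $(x,p)$ on this set, uniformly in $\ep$. By Gronwall's inequality the two trajectories differ by $O(d)$ in the variables $(x,p)$. If $c$ and $\ep_0$ are small, the bounds $|X|,|p|\leq1$ persist up to $s_*$. Now \eqref{focus} gives (ii).
\end{proof}

\section{Proof of the main theorems}\label{sec5}

\subsection{Aiming the lens}

Fix $F_0\in\mathcal D$, and denote its solution by $(f^b,F^b)$, with density $\rho^b$.

\begin{lemma}\label{aim}
Fix $P_0$ and $n\geq2$. There are $C_1,c_1>0$ and $\kappa_1<1$ with the following property. Let $\ep\leq c_1$, $\Lambda\geq1$, $\ell:=\Lambda/\ep\leq c_1T$, $|x_*|\leq T$ and $|v_*|\leq P_0$. Let $\Omega$ be the Euclidean space-time ball of radius $C_1\ell$ about $(T,x_*)$. Then there are a vacuum field $G$ and a point $(T_*,y_*)\in\Omega$ such that:
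\begin{enumerate}
\item[(i)] $G(0)$ is supported in $\big||x-x_*|-T\big|\leq C_1\ell$, and $\|G(0)\|_k^2\leq C_k\,\ep\Lambda T^\gamma(T^\sigma/\Lambda)^{2k}$.
\item[(ii)] Let $(f,F)$ be the solution with field datum $F_0+G(0)$, and let $\delta,d\in(0,c_1]$. Suppose that $\int|F-G|\,dt\leq\ep d$ along every $C^1$ curve in $\Omega$ with speed at most $\kappa_1$. Then
\[
\int_{|x-y_*|\leq C_1\Lambda(\delta^n+d)}\rho(T_*,x)\,dx\ \geq\iint_{|x-x_*|\leq\delta\Lambda,\ |v-v_*|\leq\ep d}f^b(T,x,v)\,dv\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The vacuum equations and \eqref{char} are invariant under the Poincar\'e group. They are also invariant under the dilation $G\mapsto\Lambda^{-1}G(\cdot/\Lambda)$, which preserves momenta and the integrals $\int|G|\,dt$ along curves. Let $\Phi$ be the dilation by $\Lambda$, followed by the boost taking momentum $0$ to $v_*$, followed by the translation for which $\Phi(0,x^\ep)=(T,x_*)$. Let $G$ be the image of $G^\ep$ under $\Phi$, and let $(T_*,y_*)=\Phi(s_*/\ep,0)$. The boost and its inverse are bounded in terms of $P_0$.

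Every point in the support of $G$ lies on a light cone with vertex within $O(\ell)$ of $(T,x_*)$. This gives the support of $G(0)$, which has volume $O(T^2\ell)$. On that support, the spatial coordinate in the frame of the lens has size comparable to $T/\Lambda$. Proposition \ref{lens}(i) then gives $|\nabla^kG(0)|\lesssim\ep\Lambda^{-k}T^{-1}$, and (i) follows.

The field $G$ vanishes inside the past light cone of $\Phi(1/\ep,0)$. By Lemma \ref{cauchy}(ii), $f=f^b$ there. In particular this holds at time $T$ for $|x-x_*|\leq\delta\Lambda$. In the frame of the lens, the particles counted on the right side of (ii) satisfy the hypotheses of Proposition \ref{lens}(ii). Here $\Gamma$ is the image of $F-G$, and $\delta,d$ are multiplied by a constant. We use that curves of speed at most $\frac12$ in that frame have speed at most some $\kappa_1<1$ in the original one.

So each of these particles passes within $O(\Lambda(\delta^n+d))$ of the event $(T_*,y_*)$. Since speeds are less than $1$, it is within a comparable distance of $y_*$ at time $T_*$.
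\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Fix $\beta\in(\beta_{\gamma,\sigma},3)$ and $N\geq1$. By Lemma \ref{cauchy}(i), the set
\[
\mathcal Z=\{F_0\in\mathcal A_{\gamma,\sigma}:\|h(t)\|_{L^\infty}\leq N\jb t^{-\beta}\text{ for all }t\geq0\}
\]
is closed. It suffices to show that its interior is empty, and then to take the union over rational $\beta$ and integer $N$. Suppose that the interior is not empty. It then contains some $F_0\in\mathcal D$. By Lemma \ref{cold}, the corresponding solution is $\alpha$-cold with $\alpha=\max\{1/2,\beta-2\}$.

We claim that
\be\label{b}
b:=\min\{\alpha-\gamma-\sigma,\ \ 1-\gamma-2\sigma,\ \ \beta-1-2\gamma-3\sigma\}>1-\beta/3.
\ee
For the first entry, this says that $\beta$ exceeds the inner minimum in the definition of $\beta_{\gamma,\sigma}$. For the second, it says that $\beta>3\gamma+6\sigma$. For the third, it says that $\beta>(6+6\gamma+9\sigma)/4$. This number is at most the inner minimum, because $\gamma+2\sigma<1$.

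Choose $n\geq2$ with $3b(1-1/n)>3-\beta$. For large $T$ set
\[
\Lambda=T^\sigma,\qquad\ep=\frac{T^{-\gamma-\sigma}}{\log T},\qquad\delta=T^{-b/n},\qquad d=T^{-b}\log^3T.
\]
Then $\ell=T^{\gamma+2\sigma}\log T=o(T)$. Apply Lemma \ref{cell} with $r=r'=\delta\Lambda$. It gives a cell of mass $\gtrsim(\delta\Lambda/T)^3$, whose momentum spread is $O(T^{-\alpha}\log T+T^{\sigma-1})=o(\ep d)$.

Aim the lens at this cell. By Lemma \ref{aim}(i), $\|G(0)\|_k^2\leq C_k/\log T$ for all $k$, so $F_0+G(0)\in\mathcal Z$ for large $T$. We may therefore apply \eqref{impulse} to the perturbed solution, with any fixed $\kappa\in(\max\{\kappa_0,\kappa_1\},1)$. Along the curves in Lemma \ref{aim}(ii) it gives
\[
\int|F-G|\,dt\lesssim\ell\,T^{1-\beta}=o(\ep d).
\]
Thus at time $T_*\sim T$ the whole cell lies in a ball of radius $O(\Lambda d)$, and
\[
\|h(T_*)\|_{L^\infty}\geq\|\rho(T_*)\|_{L^\infty}\gtrsim\frac{(\delta\Lambda/T)^3}{(\Lambda d)^3}=\frac{T^{-3+3b(1-1/n)}}{\log^9T}.
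\]
The exponent is larger than $-\beta$. This contradicts $F_0+G(0)\in\mathcal Z$ for large $T$.\qed

\subsection{Focusing without a decay assumption}

From now on $\gamma=\sigma=0$. If the momenta are bounded, local mass bounds can replace the decay assumption used above.

\begin{proposition}\label{bounded}
Let $U\subset\mathcal A_{0,0}$ be an open set on which $P(t)\leq N$ and $\|F(t)\|_{L^\infty}\leq N\jb t^\theta$ for all $t$, where $0\leq\theta\leq1/4$. Let $F_0\in U\cap\mathcal D$ have an $\alpha$-cold solution, and let $\eta>0$. For every large $T$ there are a datum in $U$, a time $T_*\in[T/2,2T]$, a unit ball $\mathcal B$ and a number $\mu\in[T^{-3},T^{-1+\eta}]$ such that
\be\label{conc}
\|\rho(T_*)\|_{L^1(\mathcal B)}\leq\mu,\qquad\|\rho(T_*)\|_{L^\infty(\mathcal B)}\geq T^{-\eta}\mu D^{-3},\qquad D:=T^{-\alpha}+T^{\theta-1}+\mu^{1/3}.
\ee
\end{proposition}

\begin{proof}
Fix $n>\max\{2,3/\eta\}$, and take $\Lambda=1$, $\ell=1/\ep=\log T$ and $\delta=T^{-1/n}$. Apply Lemma \ref{cell} with $r=\delta$ and $r'=C_2\ell$, where $C_2\geq1$ is chosen below. Let $\mu$ be as in \eqref{mass}. Then
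\[
T^{-3}\leq\mu\leq(r'/T)^3+r'\phi(T,x_*)\lesssim T^{-1}\log^2T,
\]
where $\phi$ is the potential of $\rho^b$. Aim the lens at this cell. For large $T$ we have $F_0+G(0)\in U$. Write $M^b(r)=\int_{|x-x_*|\leq r}\rho^b(T,x)\,dx$.

\medskip\noindent\textbf{Step 1.}\quad Local mass of the perturbed solution.

\medskip
Let $r\geq\ell$. We claim that the perturbed particles passing within space-time distance $r$ of $(T,x_*)$ have mass at most $M^b(3C'r)$, where $C'$ depends only on $N$ and $C_1$.

All speeds are at most some $\kappa_N<1$. Choose $C'\geq1$ with $1+\kappa_N(C'+1)<C'-C_1$. If $C'r>T$, then $M^b(3C'r)$ is the total mass. Otherwise, at time $T-C'r$ such a particle is at distance less than $C'r-C_1\ell$ from $x_*$. It then lies in the cone $t+|x-x_*|<T-C_1\ell$, where the two solutions agree by Lemma \ref{cauchy}(ii). Continue it from there by the unperturbed flow. At time $T$ it is within $2C'r$ of $x_*$. This proves the claim.

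Now let $(t,x)\in\Omega$ and $0<r\leq t$. By conservation of charge in a truncated cone,
\[
(1-\kappa_N)\int_{|y-x|\leq r}\rho(t-|y-x|,y)\,dy\leq\int_{|y-x|\leq r}\rho(t-r,y)\,dy\leq M^b\big(C(r+\ell)\big).
\]
We choose $C_2$, depending only on $N$ and $C_1$, so that the right side is at most $\mu$ for $r=1$, and so that the unit ball $\mathcal B$ about $y_*$ has mass at most $\mu$ at time $T_*$.

\medskip\noindent\textbf{Step 2.}\quad The field of the plasma.

\medskip
Since $f$ and $P$ are bounded, $h\lesssim\rho\lesssim1$. We estimate \eqref{GS} at $(t,x)\in\Omega$. The region $|y-x|\leq1$ carries mass $O(\mu)$. Splitting it at radius $\mu^{1/3}$, we see that it contributes $O(\mu^{1/3}+T^\theta\mu^{2/3})=O(\mu^{1/3})$. The remaining region contributes at most a constant times
\[
T^\theta\sum_{k\geq0}2^{-k}M^b(C2^k\ell)\lesssim T^\theta\ell\,\phi(T,x_*)\lesssim T^{\theta-1}\log^2T.
\]
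Hence $|F-G|\lesssim D\log^2T$ on $\Omega$.

Lemma \ref{aim}(ii) now applies with $d=D\log^5T$, which tends to $0$. The momentum spread of the cell is $o(\ep d)$, and $\delta^n\leq d$. So a mass $\gtrsim(\delta/\ell)^3\mu$ lies in a ball of radius $O(d)$ about $y_*$. Since $3/n<\eta$, this gives \eqref{conc} for large $T$.
\end{proof}

\subsection{Proof of Theorems \ref{main2} and \ref{main3}}

We use the Gagliardo--Nirenberg inequalities on a unit ball,
\be\label{GN}
\|\rho\|_{L^\infty}\lesssim\|\rho\|_{L^1}^{7/13}\|\rho\|_{H^5}^{6/13},\qquad\|\rho\|_{L^\infty}\lesssim\|\rho\|_{L^1}^{1/7}\|\rho\|_{H^2}^{6/7}.
\ee

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $0\leq\theta<1/4$ and $N$. The data for which $P(t)\leq N$ and $\|F(t)\|_{H^6}\leq N\jb t^\theta$ for all $t$ form a closed set. As before, it suffices to show that its interior $U$ is empty.

If it is not, then Proposition \ref{bounded} applies with $\alpha=1/2$, by Sobolev embedding and Lemmas \ref{cauchy}(iii) and \ref{cold}. Here $D\lesssim T^{-1/2}+\mu^{1/3}$. From $\rho=\nabla\cdot E$, \eqref{conc} and \eqref{GN},
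\[
\|E(T_*)\|_{H^6}\gtrsim\big(T^{-\eta}\mu D^{-3}\big)^{13/6}\mu^{-7/6}=T^{-13\eta/6}\mu D^{-13/2}.
\]
If $\mu\leq T^{-3/2}$, then $\mu D^{-13/2}\gtrsim T^{-3+13/4}=T^{1/4}$. Otherwise $\mu D^{-13/2}\gtrsim\mu^{-7/6}\geq T^{1/4}$ for small $\eta$. Choosing $13\eta/6<1/4-\theta$, we reach a contradiction as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{cold}, the solution is $1$-cold. Suppose that one of the two quantities is uniformly bounded. Then Proposition \ref{bounded} applies to the interior of $U$ with $\alpha=1$ and $\theta=0$. Now $D\leq3\mu^{1/3}$, so
\[
\|\rho(T_*)\|_{L^\infty(\mathcal B)}\gtrsim T^{-\eta}.
\]
Taking $\eta<\beta$ contradicts the boundedness of the first quantity. By \eqref{GN} we also have $\|E(T_*)\|_{H^3}\gtrsim T^{-7\eta/6}\mu^{-1/6}\geq T^{(1-8\eta)/6}$. Taking $\eta<1/8$ contradicts the boundedness of the second.
\end{proof}

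\begin{thebibliography}{99}

\bibitem{BCP} J. Ben-Artzi, S. Calogero, S. Pankavich. Concentrating solutions of the relativistic Vlasov--Maxwell system. arXiv:1807.02801.

\bibitem{Big20} L. Bigorgne. Sharp asymptotic behavior of solutions of the 3d Vlasov--Maxwell system with small data. \textit{Comm. Math. Phys.} 376 (\textbf{2020}).

\bibitem{Big25} L. Bigorgne. Global existence and modified scattering for the solutions to the Vlasov--Maxwell system with a small distribution function. \textit{Anal. PDE} 18 (\textbf{2025}), 629--714.

\bibitem{Breton} E. Breton. Modified scattering for small data solutions to the Vlasov--Maxwell system: a short proof. arXiv:2503.01677.

\bibitem{Galdi} G. P. Galdi. \textit{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed. Springer, \textbf{2011}.

\bibitem{GM} A. V. Gaponov, M. A. Miller. Potential wells for charged particles in a high-frequency electromagnetic field. \textit{Sov. Phys. JETP} 7 (\textbf{1958}).

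\bibitem{GG} P. G\'erard, S. Grellier. The cubic Szeg\H{o} equation and Hankel operators. \textit{Ast\'erisque} 389 (\textbf{2017}).

\bibitem{GHK} O. Glass, D. Han-Kwan. On the controllability of the relativistic Vlasov--Maxwell system. \textit{J. Math. Pures Appl.} 103 (\textbf{2015}).

\bibitem{GS86} R. Glassey, W. Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \textit{Arch. Ration. Mech. Anal.} 92 (\textbf{1986}), 59--90.

\bibitem{GS87} R. Glassey, W. Strauss. Absence of shocks in an initially dilute collisionless plasma. \textit{Comm. Math. Phys.} 113 (\textbf{1987}), 191--208.

\bibitem{Hani} Z. Hani. Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations. \textit{Arch. Ration. Mech. Anal.} 211 (\textbf{2014}).

\bibitem{IR} R. Illner, G. Rein. Time decay of the solutions of the Vlasov--Poisson system in the plasma physical case. \textit{Math. Methods Appl. Sci.} 19 (\textbf{1996}).

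\bibitem{OpenAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system. Preprint, September 23, \textbf{2026}, github.com/openai/math.

\bibitem{Pallard} C. Pallard. On the boundedness of the momentum support of solutions to the relativistic Vlasov--Maxwell system. \textit{Indiana Univ. Math. J.} 54 (\textbf{2005}).

\bibitem{PBA} S. Pankavich, J. Ben-Artzi. Modified scattering of solutions to the relativistic Vlasov--Maxwell system inside the light cone. arXiv:2306.11725.

\bibitem{Perthame} B. Perthame. Time decay, propagation of low moments and dispersive effects for kinetic equations. \textit{Comm. Partial Differential Equations} 21 (\textbf{1996}).

\bibitem{Rein} G. Rein. Generic global solutions of the relativistic Vlasov--Maxwell system of plasma physics. \textit{Comm. Math. Phys.} 135 (\textbf{1990}).

\bibitem{Wang22} X. Wang. Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov--Maxwell system. \textit{Comm. Math. Phys.} 389 (\textbf{2022}), 715--812.

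\bibitem{WangI} X. Wang. Large data global solution of the 3D RVM system with cylindrical symmetry I: Iterative smoothing scheme. arXiv:2203.01199.

\bibitem{WangII} X. Wang. Large data global solution of the 3D RVM system with cylindrical symmetry II: Pointwise estimates. arXiv:2607.14685.

\bibitem{ZWang} Z. Wang. Uniform velocity support for the repulsive Vlasov--Poisson system. arXiv:2611.30914.

\bibitem{WeiYang} D. Wei, S. Yang. On the 3D relativistic Vlasov--Maxwell system with large Maxwell field. \textit{Comm. Math. Phys.} 383 (\textbf{2021}).

\end{thebibliography}
\end{document}
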